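\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Factorizations of finite groups by Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of P.~Hall, a finite solvable group is a product of Sylow
subgroups, one for each prime. We prove a version of this theorem for all
finite groups: there is a universal constant $c$ such that every finite group
is a product of at most $c$ Sylow $2$-subgroups and at most two Sylow
$p$-subgroups for each odd prime $p$. We also give a factorization, with the
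primes in increasing order, in which an odd prime occurs only once unless it is
the defining characteristic of a composition factor of Lie type. The main step
is a factorization of the symmetric group which uses each odd prime exactly
once.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how economically a finite group can be written as a
setwise product of its Sylow subgroups. All groups are finite.

\begin{definition}
A \emph{Sylow factorization} of $G$ is an equality $G=P_1\cdots P_s$ in which
each $P_i$ is a Sylow subgroup of $G$. The \emph{multiplicity} of a prime $p$
is the number of factors which are Sylow $p$-subgroups.
\end{definition}

P.~Hall \cite{Hall} proved that a solvable group has a Sylow factorization in
which every prime divisor of its order has multiplicity one. Holt and Rowley
\cite{HR} showed that $PSU_3(3)$ has no such factorization; see \cite{KL} for
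the relation between products of Sylow subgroups and solvability.

For a simple group of Lie type the defining characteristic $p$ suffices by
itself. Liebeck and Pyber \cite{LP} factorized such a group by $25$ Sylow
$p$-subgroups. The number was brought down to four by Garonzi, Levy, Mar\'oti
and Simion \cite{GLMS}, and by Vavilov, Smolensky and Sury \cite{VSS} together
with further work of Smolensky \cite{Sm}.

The paper \cite{GLMS} goes on to ask for short factorizations of arbitrary
groups by solvable or nilpotent subgroups. It shows that every group $G$ is a
product of $O((\log\log|G|)^2)$ conjugates of a solvable subgroup. Together
with Hall's theorem, this gives a Sylow factorization with multiplicities
$O((\log\log|G|)^2)$, the best general bound that we have found in the
literature. Passing through solvable subgroups in this way cannot give a
constant. Indeed, solvable subgroups of $S_n$ have order at most
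$24^{(n-1)/3}$ \cite{Dixon}, so that $A_n$ is not a product of boundedly many
of them. Nevertheless the multiplicities can be bounded, and for odd primes the
bound is two.

\begin{theorem}\label{Th_two}
There is a universal constant $c$ such that every finite group $G$ can be
written as
\[
G=XYX',
\]
where $Y$ is a product of at most $c$ Sylow $2$-subgroups, and each of $X$ and
$X'$ is a product of Sylow subgroups, one for each odd prime dividing $|G|$.
\end{theorem}

In particular, a group whose order has $r$ odd prime divisors is a product of
at most $2r+c$ nilpotent subgroups. Our second theorem shows that only the prime
$2$ and the defining characteristics of composition factors need to be repeated
at all.

\begin{theorem}\label{Th_one}
There is a universal constant $c$ such that every finite group $G$ has a Sylow
factorization, with the primes in non-decreasing order, in which the
multiplicity of a prime divisor $p$ of $|G|$ is
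\begin{enumerate}
\item[(a)] at most $c$, if $p=2$;
\item[(b)] at most three, if $p$ is odd and $G$ has a composition factor of Lie
type in characteristic $p$;
\item[(c)] exactly one, in all other cases.
\end{enumerate}
\end{theorem}

Since a Sylow $2$-subgroup of $S_n$ has order less than $2^n$, we obtain the
following special case.

\begin{corollary}\label{Coro_Sn}
For $n\geq 9$, the group $S_n$ is a product $P_1\cdots P_s$ of at most $c$
Sylow $2$-subgroups and one Sylow $p$-subgroup for each odd prime $p\le n$. In
particular $n!\le |P_1|\cdots|P_s|\le 2^{cn}\,n!$.
\end{corollary}

For comparison, the solution of the Liebeck--Nikolov--Shalev conjecture by Gill,
Lifshitz, Pyber and Szab\'o \cite{GLPS} and Lifshitz \cite{Lif} implies that
$A_n$ has a Sylow factorization in which all multiplicities are at most some
unspecified constant $C$. This bounds the product of the orders by $(n!)^C$.
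The sharper statement for $S_n$ is what we need for Theorem \ref{Th_two}, where
it is applied both to alternating composition factors and to the Weyl groups of
classical composition factors.

Symmetric groups are treated in Section \ref{Sect_sym}, by means of a character
bound of Roichman. In Section \ref{Sect_lift} we show how to lift a
factorization through a chief factor without adding any factors to it. Theorems
\ref{Th_two} and \ref{Th_one} are proved in Section \ref{Sect_general}, using
the classification of finite simple groups.

We do not estimate $c$, and the value which the proof gives is very large. The
best bound for the odd primes in Theorem \ref{Th_two} is either one or two, and
we do not know which. By Theorem \ref{Th_one}, only composition factors of Lie
type in odd characteristic can force it to be two.

\section{Sylow factorizations of symmetric groups\label{Sect_sym}}

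A \emph{list} is a finite sequence $\Lambda=(p_1,\ldots,p_s)$ of primes, with
repetitions allowed. A \emph{segment} of $\Lambda$ is a list of consecutive
entries. A \emph{$\Lambda$-factorization} of $G$ is an equality
$G=P_1\cdots P_s$ in which $P_i$ is a $p_i$-subgroup, possibly trivial. Each
$P_i$ can be enlarged to a Sylow $p_i$-subgroup, so it is enough to find
factorizations of this kind.

Logarithms are natural unless a base is shown. The \emph{weight} of a set of
primes is the sum of $(\log p)/p$ over the set. We use the classical estimates
that the primes $p\le x$ have weight $\log x+O(1)$, that
$\sum_{p\le x}\log p\le x\log 4$, and that their number $\pi(x)$ is asymptotic
to $x/\log x$.

\begin{proposition}\label{Prop_sym}
There are universal constants $c_1$ and $n_1$ with the following property. Let
$n\ge n_1$, and let $\Lambda$ be the concatenation, in either order, of two
lists $\Lambda'$ and $\Lambda''$ such that
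\begin{enumerate}
\item[(i)] the prime $2$ occurs at least $c_1$ times in $\Lambda'$, and the odd
primes $p\le n$ which do not occur in $\Lambda'$ have weight at most $6$;
\item[(ii)] at least $(\log n)^3$ entries of $\Lambda''$ are odd primes
$p\le n$.
\end{enumerate}
Then $S_n$ has a $\Lambda$-factorization.
\end{proposition}

The proof has two steps. The entries of $\Lambda'$ are used to cover five sixths
of $S_n$, and the entries of $\Lambda''$ to cover the rest. The first step has
very little room, since the odd primes must contribute all of $n!$ apart from a
factor $e^{O(n)}$.

\subsection{Character estimates}

Let $\chi$ be the irreducible character of $S_n$ labelled by a partition
$\lambda$. Let $\lambda_1$ and $\lambda_1'$ be the lengths of the first row and
the first column, and set $j(\chi):=n-\max\{\lambda_1,\lambda_1'\}$. Thus
$j(\chi)=0$ only for the trivial and the sign character. Let $s(x)$ be the
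number of points moved by $x\in S_n$.

Roichman \cite[Theorem 1]{Ro} proved that there are constants $0<q<1$ and
$b_0>0$ such that, for all $n>4$ and all $\chi$ and $x$,
\[
|\chi(x)|/\chi(1)\le \max\{q,\lambda_1/n,\lambda_1'/n\}^{\,b_0s(x)}.
\]
For $0\le j\le n$ we have $\max\{q,1-j/n\}\le e^{-(1-q)j/n}$. Hence there is a
universal constant $0<b\le1$ such that
\begin{equation}\label{Ineq_ratio}
|\chi(x)|/\chi(1)\le e^{-b\,j(\chi)\,s(x)/n}.
\end{equation}

We also need a standard estimate for degrees (see \cite{DS}). Suppose that
$\lambda_1=n-j$, and let $\mu$ be the partition of $j$ obtained by deleting the
first row. Counting standard tableaux gives
$\chi_\lambda(1)\le\binom nj\chi_\mu(1)$. Since $\sum_\mu\chi_\mu(1)^2=j!$, and
columns can be treated in the same way,
\begin{equation}\label{Ineq_degree}
\sum_{j(\chi)=j}\chi(1)^2\le 2\binom nj^2 j!\le 2n^{2j}.
\end{equation}

For a subgroup $R$ of a group $G$ and an irreducible character $\chi$ of $G$,
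set
\[
f(\chi,R):=\frac1{|R|}\sum_{x\in R}\frac{\chi(x)}{\chi(1)}.
\]
This is the dimension of the space of $R$-fixed vectors divided by $\chi(1)$, so
it lies in $[0,1]$. The next lemma uses the averaging over conjugates which
underlies the generalized Frobenius formula of \cite{GLPS}.

\begin{lemma}\label{Lem_average}
Let $R_1,\ldots,R_k\le G$. There are $g_1,\ldots,g_k\in G$ such that the set
$X=R_1^{g_1}\cdots R_k^{g_k}$ satisfies
\[
\frac{|G|}{|X|}\le\sum_\chi\chi(1)^2\prod_{i=1}^k f(\chi,R_i),
\]
where $\chi$ runs over the irreducible characters of $G$.
\end{lemma}

\begin{proof}
Choose the $g_i$ independently and uniformly. Let $\mu$ be the convolution of
the uniform probability measures on $R_1^{g_1},\ldots,R_k^{g_k}$. Its support is
$X$. In a unitary representation affording $\chi$, it acts as
$E_{\chi,1}\cdots E_{\chi,k}$, where $E_{\chi,i}$ is the orthogonal projection
onto the fixed space of $R_i^{g_i}$. By the Cauchy--Schwarz inequality and
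Plancherel's formula,
\[
\frac{|G|}{|X|}\le |G|\sum_{x\in G}\mu(x)^2
=\sum_\chi\chi(1)\,\|E_{\chi,1}\cdots E_{\chi,k}\|^2,
\]
where $\|A\|^2=\tr(AA^*)$. By Schur's lemma the expectation of $E_{\chi,i}$ is
the scalar $f(\chi,R_i)$. Also $\|AE_{\chi,i}\|^2=\tr(AE_{\chi,i}A^*)$ for every
matrix $A$. Averaging over $g_k,g_{k-1},\ldots,g_1$ in turn, we find that
$\|E_{\chi,1}\cdots E_{\chi,k}\|^2$ has expectation
$\chi(1)\prod_i f(\chi,R_i)$. The claim follows.
\end{proof}

\subsection{Covering the symmetric group}

\begin{lemma}\label{Lem_most}
There is a universal constant $c_1$ with the following property. If $n$ is
sufficiently large and $\Lambda'=(p_1,\ldots,p_k)$ satisfies condition (i) of
Proposition \ref{Prop_sym}, then there are $p_i$-subgroups $P_i\le S_n$ with
$|P_1\cdots P_k|\ge\frac56\,n!$.
\end{lemma}

\begin{proof}
For a prime $p\le n$, let $R_p$ be generated by $\lfloor n/p\rfloor$ disjoint
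$p$-cycles. Let $\Sigma$ be the set of odd primes $p\le n$ which occur in
$\Lambda'$. We assign $R_2$ to $c_1$ of the entries equal to $2$. For each
$p\in\Sigma$ we assign $R_p$ to one entry equal to $p$. All other entries are
assigned the trivial subgroup. Set
\[
\Phi(\chi):=f(\chi,R_2)^{c_1}\prod_{p\in\Sigma}f(\chi,R_p).
\]
By Lemma \ref{Lem_average} it suffices to show that
$\sum_\chi\chi(1)^2\Phi(\chi)=1+o(1)$.

The trivial character contributes $1$. The sign character contributes $0$,
because $R_2$ contains a transposition. Now let $j:=j(\chi)\ge1$. Summing
\eqref{Ineq_ratio} over $R_p$, one cycle at a time, gives
\begin{equation}\label{Ineq_fixed}
f(\chi,R_p)\le
\left(\frac1p+\Bigl(1-\frac1p\Bigr)e^{-bjp/n}\right)^{\lfloor n/p\rfloor}.
\end{equation}
We consider three ranges of $j$.

\emph{Suppose that $j\ge n/12$.} Set $\theta:=e^{-b/12}<1$. By
\eqref{Ineq_fixed},
\[
f(\chi,R_p)\le p^{-\lfloor n/p\rfloor}(1+p\theta^p)^{n/p}
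\le p^{-\lfloor n/p\rfloor}\exp(n\theta^p).
\]
The series $\sum_p\theta^p$ converges. Since $\Sigma$ has weight $\log n-O(1)$,
\[
\sum_{p\in\Sigma}\lfloor n/p\rfloor\log p
\ge n\sum_{p\in\Sigma}\frac{\log p}p-\sum_{p\le n}\log p= n\log n-O(n).
\]
Hence $\prod_{p\in\Sigma}f(\chi,R_p)\le n^{-n}e^{C_1n}$ for a universal constant
$C_1$. Moreover
\[
f(\chi,R_2)\le\bigl((1+\theta^2)/2\bigr)^{\lfloor n/2\rfloor}\le e^{-C_2n}
\]
for a universal constant $C_2>0$. Choose $c_1\geq1$ with $c_1C_2\ge C_1+1$. Then
$\Phi(\chi)\le n^{-n}e^{-n}$. As $\sum_\chi\chi(1)^2=n!\le n^n$, the characters
in this range contribute at most $e^{-n}$.

\emph{Suppose that $\sqrt n\le j<n/12$.} For $n^{2/3}\le p\le n$ and large $n$
we have $bjp/n\ge bn^{1/6}\ge\log p$. Therefore
\[
f(\chi,R_p)\le(2/p)^{\lfloor n/p\rfloor}\le p^{-0.9\lfloor n/p\rfloor}.
\]
The primes of $\Sigma$ in this interval have weight $\frac13\log n-O(1)$. As
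above,
\[
\Phi(\chi)\le\exp(-0.3\,n\log n+O(n))\le n^{-n/4}\le n^{-3j}.
\]

\emph{Suppose that $1\le j<\sqrt n$.} For $p\le\sqrt n$ the number $y:=bjp/n$ is
at most $1$, so $1-e^{-y}\ge y/2$. Hence
\[
f(\chi,R_p)\le(1-y/4)^{n/(2p)}\le e^{-bj/8}.
\]
The primes of $\Sigma$ in $(n^{1/4},n^{1/2}]$ have weight
$\frac14\log n-O(1)$, and each has weight at most $n^{-1/4}\log n$. For large
$n$ there are therefore at least $n^{1/4}/5$ of them, and
\[
\Phi(\chi)\le\exp(-bjn^{1/4}/40)\le n^{-3j}.
\]

By \eqref{Ineq_degree}, the last two ranges together contribute at most
$2\sum_{j\ge1}n^{-j}=o(1)$. This proves the lemma.
\end{proof}

In the second step we repeatedly square the proportion of uncovered elements, as
Babai and Erd\H{o}s do in \cite{BE}.

\begin{lemma}\label{Lem_rest}
Let $n$ be sufficiently large, and let $X\subseteq S_n$ satisfy
$|X|\ge\frac56\,n!$. If $\Lambda''=(p_1,\ldots,p_k)$ satisfies condition (ii) of
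Proposition \ref{Prop_sym}, then there are $p_i$-subgroups $P_i$ such that
$S_n=XP_1\cdots P_k$.
\end{lemma}

\begin{proof}
We may assume that all the $p_i$ are odd and at most $n$, since the other entries
can be assigned the trivial subgroup. Set $t:=\lceil6b^{-1}\log n\rceil$. For
$1\le i\le t$ let $z_i$ be a uniformly random product of $\lfloor n/p_i\rfloor$
disjoint $p_i$-cycles, the choices being independent. Let $\nu$ be the
distribution of $z:=z_1\cdots z_t$. Since $s(z_i)>n/2$, inequalities
\eqref{Ineq_ratio} and \eqref{Ineq_degree} show that, for every $x\in S_n$,
\[
n!\,\nu(x)=\sum_\chi\chi(1)\chi(x)\prod_{i=1}^t\frac{\chi(z_i)}{\chi(1)}
\le\sum_\chi\chi(1)^2n^{-3j(\chi)}\le2+2\sum_{j\ge1}n^{-j}\le3.
\]
Let $D:=S_n\setminus X$ and $\delta:=|D|/n!$. The expected size of $D\cap Dz$ is
\[
\sum_{d,d'\in D}\nu(d^{-1}d')\le 3\delta^2\,n!.
\]
The set $X\langle z_1\rangle\cdots\langle z_t\rangle$ contains $X\cup Xz$, whose
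complement is $D\cap Dz$. So, for a suitable choice of the $z_i$, the proportion
$\delta'$ of elements outside this set satisfies $3\delta'\le(3\delta)^2$.

We repeat this step with the next $t$ entries, and so on. Initially
$3\delta\le1/2$, so after $u$ steps the uncovered proportion is at most
$2^{-2^u}$. This is less than $1/n!$ for $u=\lceil2\log_2n\rceil$. The number of
entries used is $tu=O((\log n)^2)$, which is less than $(\log n)^3$ for large
$n$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{Prop_sym}}]
Taking inverses reverses a factorization, so we may assume that $\Lambda'$ comes
first. Apply Lemma \ref{Lem_most} and then Lemma \ref{Lem_rest}.
\end{proof}

\begin{remark}
A bound on the weight of the missing primes is necessary. Suppose that a Sylow
factorization of $S_n$ uses the prime $2$ exactly $k$ times, uses no odd prime
twice, and omits a set of odd primes $p\le n$ of weight $w$. The omitted Sylow
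subgroups have orders whose product is at least $e^{wn/2}$. Comparing orders
gives $2^{kn}\ge e^{wn/2}$, that is, $w\le2k\log2$.
\end{remark}

\subsection{Factorizations invariant under a transposition}

To deal with extensions of $A_n$ we need factors which are normalized by a common
outer automorphism. The pair of overlapping cycles in the following proof is
taken from \cite[\S3.1]{GLMS}.

\begin{lemma}\label{Lem_invariant}
Let $n\ge7$ and $\tau:=(n-1,n)$. Suppose that $S_{n-2}$ has a
$\Lambda$-factorization, and let $\Lambda^+$ consist of sixteen entries $2$
followed by $\Lambda$. Then $A_n$ has a $\Lambda^+$-factorization all of whose
factors are normalized by $\tau$.
\end{lemma}

\begin{proof}
Let $S_{n-2}$ act on $\Omega:=\{1,\ldots,n-2\}$, so that it commutes with
$\tau$. For $z\in\{n-1,n\}$ let $E_z$ consist of the identity and the
transpositions $(x,z)$ with $x<z$. Then $S_n=E_nE_{n-1}S_{n-2}$.

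Choose $k$ with $2^k\le n-2<2^{k+1}$. Let $C_1$ and $C_2$ be generated by
$2^k$-cycles on the first and on the last $2^k$ points of $\Omega$,
respectively. Their supports cover $\Omega$, and both contain $v:=2^k$. Hence
every transposition $(x,z)$ with $x\in\Omega$ is conjugate to $(v,z)$ by an
element of $C_1$ or of $C_2$.

Choose distinct $a_{n-1},a_n\in\Omega\setminus\{v\}$. Set
$\sigma:=(n-1,a_{n-1})(n,a_n)$ and $D:=\langle\sigma,\tau\rangle$. The group $D$
is dihedral of order $8$, and $(v,z)=\sigma(v,a_z)\sigma$. Therefore
\[
E_z\subseteq\langle\tau\rangle\,C_1C_2D\,\langle(v,a_z)\rangle\,DC_2C_1.
\]
The eight factors are $2$-subgroups normalized by $\tau$. It follows that $S_n$
has a $\Lambda^+$-factorization $R_1\cdots R_s$ by subgroups normalized by
$\tau$.

Set $R_i^+:=R_i\langle\tau\rangle\cap A_n$. If $R_i$ is a $2$-group then so is
$R_i^+$, and if $R_i$ has odd order then $R_i^+=R_i$. In both cases $\tau$
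normalizes $R_i^+$ and $R_i\subseteq R_i^+\langle\tau\rangle$. Thus
$S_n=R_1^+\cdots R_s^+\langle\tau\rangle$, and so $A_n=R_1^+\cdots R_s^+$.
\end{proof}

\section{Lifting Sylow factorizations\label{Sect_lift}}

In this section we pass from a factorization of $G/N$ to one of $G$. The use of
the Frattini argument for such a purpose goes back to Aschbacher and Guralnick
\cite{AG}. In \cite[\S3.2]{GLMS} the factors needed for $N$ are appended to those
of $G/N$, so that the lengths add up along a normal series. Here the same factors
are made to serve for both.

\begin{definition}
Let $N\trianglelefteq G$. A list $\Lambda=(p_1,\ldots,p_s)$ \emph{absorbs} $N$ in
$G$ if the following holds. Given any $p_i$-subgroups $\overline P_i$ of $G/N$,
there are $p_i$-subgroups $P_i$ of $G$ with $P_iN/N=\overline P_i$ such that
$P_1\cdots P_s$ is a union of cosets of $N$.
\end{definition}

Thus $\Lambda$ absorbs $G$ in $G$ exactly when $G$ has a
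$\Lambda$-factorization. In the proofs below, $L_i$ denotes the preimage of
$\overline P_i$ in $G$. Every Sylow $p_i$-subgroup of $L_i$ maps onto
$\overline P_i$. We write $X^{(m)}$ for the direct product of $m$ copies of $X$.

\begin{lemma}\label{Lem_basic}
Let $N\trianglelefteq G$, and let $\Lambda$ be a list.
\begin{enumerate}
\item[(a)] Suppose that $M\le N$ is normal in $G$. If $\Lambda$ absorbs $N/M$ in
$G/M$ and $M$ in $G$, then it absorbs $N$ in $G$.
\item[(b)] If a segment of $\Lambda$ absorbs $N$, then so does $\Lambda$.
\item[(c)] If $N$ is nilpotent and every prime dividing $|N|$ occurs in
$\Lambda$, then $\Lambda$ absorbs $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lift the $\overline P_i$ first to $G/M$ and then to $G$. The product obtained
in $G$ is the full preimage of the product obtained in $G/M$, which is a union of
cosets of $N/M$.

(b) For the entries outside the segment, take any Sylow $p_i$-subgroup of $L_i$.
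Since $N$ is normal, a product of subsets is a union of cosets of $N$ whenever
one of the subsets is.

(c) Let $P_i$ be a Sylow $p_i$-subgroup of $L_i$. It contains $O_{p_i}(N)$, which
is normal in $G$. So $P_1\cdots P_s$ is invariant under multiplication by each
$O_{p_i}(N)$, and these subgroups generate $N$.
\end{proof}

\subsection{Alternating groups and groups of bounded order}

\begin{lemma}\label{Lem_alt}
Let $n\ge7$, let $X$ be $A_n$ or $S_n$, and let $X=R_1\cdots R_s$ be a
$\Lambda$-factorization. If $X=A_n$, assume that some transposition $\tau$
normalizes all the $R_i$. Then $\Lambda$ absorbs every normal subgroup
$N\cong X^{(m)}$ of any group $G$.
\end{lemma}

\begin{proof}
Identify $N$ with $X^{(m)}$. In both cases $Z(N)=1$ and $\Aut(N)=S_n\wr S_m$.
Set $D:=\langle\tau\rangle$ if $X=A_n$, and $D:=1$ if $X=S_n$. Then $D\wr S_m$ is
a complement to $\Inn(N)$ in $\Aut(N)$. Its preimage $M$ in $G$ is therefore a
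complement to $N$, and $M$ normalizes every $R_i^{(m)}$.

Let $M_i\le M$ correspond to $\overline P_i$ under $M\cong G/N$. Then
$P_i:=R_i^{(m)}M_i$ is a $p_i$-subgroup mapping onto $\overline P_i$, and
\[
P_1\cdots P_s=R_1^{(m)}\cdots R_s^{(m)}M_1\cdots M_s=NM_1\cdots M_s.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem_bounded}
Let $X$ be a group generated by two of its Sylow $2$-subgroups. The list
consisting of $|X|$ entries $2$ absorbs every normal subgroup $N\cong X^{(m)}$
of any group $G$.
\end{lemma}

\begin{proof}
Set $s:=|X|$. The group $N$ is generated by two Sylow $2$-subgroups $Q$ and
$Q'$. Let $Q_i$ be $Q$ for odd $i$ and $Q'$ for even $i$. Let $P_i$ be a Sylow
$2$-subgroup of $L_i$ containing $Q_i$. Then $Q_i=P_i\cap N$ is normal in $P_i$.

Fix $x_i\in P_i$, and set $y_0:=1$, $y_i:=x_1\cdots x_i$ and
\[
V_i:=y_{i-1}Q_iy_{i-1}^{-1}=y_iQ_iy_i^{-1}.
\]
Then $P_1\cdots P_s$ contains $Q_1x_1\cdots Q_sx_s=V_1\cdots V_s\,y_s$. It
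remains to show that $V_1\cdots V_s=N$.

The subgroups $V_i$ and $V_{i+1}$ are the conjugates of $Q_i$ and $Q_{i+1}$ by
the same element $y_i$, so they generate $N$. Each $V_i$ is a Sylow subgroup of
$X^{(m)}$, and so is the direct product of its projections. We may therefore work
in one coordinate, and assume that $m=1$. Set $Z_i:=V_1\cdots V_i$. If
$Z_{i+1}=Z_i$, then $Z_i$ is invariant under right multiplication by both $V_i$
and $V_{i+1}$, so that $Z_i=X$. Hence the sets $Z_i$ increase strictly until they
reach $X$, and $Z_s=X$.
\end{proof}

We will apply Lemma \ref{Lem_bounded} to two kinds of groups. Guralnick \cite{Gu}
proved that every non-abelian simple group is generated by a Sylow $2$-subgroup
and an involution, hence by two Sylow $2$-subgroups. A finite irreducible Coxeter
group is also generated by two Sylow $2$-subgroups. Indeed its diagram is a tree,
so its simple reflections can be divided into two sets of commuting involutions.

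\subsection{Groups with a split $BN$-pair}

Let $T$ be a simple group of Lie type in characteristic $p$. We do not count the
Tits group among these. We use the following standard facts (see
\cite[Chapter 2]{Carter} and \cite[Chapter 2]{GLS}).

\begin{enumerate}
\item[(i)] $T$ has a split $BN$-pair $(B,N_0)$ with $B=U\rtimes H$. Here $U$ is a
Sylow $p$-subgroup, $B=N_T(U)$, the group $H=B\cap N_0$ is abelian, and
$W=N_0/H$ is a finite irreducible Coxeter group. We have $T=UN_0U$.
\item[(ii)] Let $U^-$ and $B^-$ be the conjugates of $U$ and $B$ by a
representative of the longest element $w_0\in W$. Then $B\cap B^-=H$. The Sylow
$p$-subgroups which meet $U^-$ trivially are exactly the $U^-$-conjugates of $U$.
\item[(iii)] $\Aut(T)=\Inn(T)\Gamma$, where $\Gamma$ normalizes $U$, $U^-$ and
$N_0$. One can take for $\Gamma$ the group generated by the diagonal, field and
graph automorphisms \cite[Theorem 2.5.1]{GLS}.
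\item[(iv)] $T=BB^-B$ \cite{CGLMS}.
\end{enumerate}

We recall the reason for (iv). For each simple reflection $r$ we have
$BrB\cdot Bw_0B\supseteq Bw_0B$. By induction on the length,
$BwB\cdot Bw_0B\supseteq Bw_0B$ for every $w\in W$. Hence
$BwB\subseteq(Bw_0B)^2=BB^-B$.

In the next two lemmas $N=T^{(m)}$ is a normal subgroup of a group $G$. Within
their proofs, $U,U^-,B,B^-,H$ and $N_0$ denote the $m$-th direct powers of these
subgroups.

\begin{lemma}\label{Lem_three}
Suppose that $\Lambda$ has a segment $(p,p,p)$ and contains every prime dividing
$|T|$. Then $\Lambda$ absorbs $N$.
\end{lemma}

\begin{proof}
Let $p_{k-1}=p_k=p_{k+1}=p$. For $i\ne k$ let $P_i$ be a Sylow $p_i$-subgroup of
$N_{L_i}(U)$, and let $P_k$ be a Sylow $p$-subgroup of $N_{L_k}(U^-)$. By the
Frattini argument, each $P_i$ maps onto $\overline P_i$. Moreover $P_k$ contains
$U^-$, and for $i\ne k$ the intersection $P_i\cap N$ is a Sylow $p_i$-subgroup of
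$B$.

Let $\pi$ be the set of prime divisors of $|H|$ which occur before position $k$.
Let $\pi'$ be the set of the remaining prime divisors of $|H|$; these all occur
after position $k$. Write $H=H_\pi\times H_{\pi'}$ accordingly. Fix
$x_i\in P_i$, and set $x:=x_1\cdots x_{k-1}$ and $y:=x_{k+1}\cdots x_s$. The
$x_i$ with $i\ne k$ normalize $B$. Hence $P_1\cdots P_{k-1}$ contains
$xQ_1\cdots Q_{k-1}$, where $Q_i$ is some Sylow $p_i$-subgroup of $B$ and
$Q_{k-1}=U$. Since $B/U$ is abelian, $Q_1\cdots Q_{k-1}=UH_\pi$. In the same way
$P_{k+1}\cdots P_s\supseteq UH_{\pi'}y$. Thus
\[
P_1\cdots P_s\supseteq
x\cdot UH_\pi\cdot U^-\cdot x_k(UH_{\pi'})x_k^{-1}\cdot x_ky.
\]

As $x_k$ normalizes $U^-$, the subgroup $x_kUx_k^{-1}$ meets $U^-$ trivially. By
(ii) it equals $u^{-1}Uu$ for some $u\in U^-$. Now $UH_{\pi'}$ is the unique Hall
$(\pi'\cup\{p\})$-subgroup of $N_N(U)$, so
$x_k(UH_{\pi'})x_k^{-1}=u^{-1}(UH_{\pi'})u$. Since $H$ normalizes $U$ and $U^-$,
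we get from (iv) that
\[
P_1\cdots P_s\supseteq x\cdot UH_\pi U^-H_{\pi'}U\cdot ux_ky
=x\cdot BB^-B\cdot ux_ky=xNx_ky.
\]
This is the coset of $N$ containing $x_1\cdots x_s$.
\end{proof}

Two Sylow $p$-subgroups are enough if the entries between them can cover the Weyl
group.

\begin{lemma}\label{Lem_Weyl}
Let $\Lambda_0$ be a list which contains every prime divisor of $|T|$ other than
$p$, and which absorbs every normal subgroup isomorphic to $W^{(m)}$ in any
group. Then the list $(p,\Lambda_0,p)$ absorbs $N$.
\end{lemma}

\begin{proof}
Let $K$ consist of the elements of $G$ which normalize $U$, $U^-$ and $N_0$. By
(iii) we have $G=NK$, and by (ii) we have $K\cap N=H$. Set $G_1:=N_0K$. Then
$G_1\cap N=N_0$, so that $G_1/N_0\cong G/N$. Both $H$ and $N_0$ are normal in
$G_1$, the group $H$ is an abelian $p'$-group, and $N_0/H\cong W^{(m)}$. By Lemma
\ref{Lem_basic}(a),(c), the list $\Lambda_0$ absorbs $N_0$ in $G_1$.

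We can therefore lift $\overline P_2,\ldots,\overline P_{s-1}$ to subgroups
$P_2,\ldots,P_{s-1}$ of $G_1$ whose product $Z$ is a union of cosets $N_0k$ with
$k\in K$. Let $P_1$ and $P_s$ be Sylow $p$-subgroups of $L_1$ and $L_s$
containing $U$. If $x_1\in P_1$, $x_s\in P_s$ and $N_0k\subseteq Z$, then
\[
P_1ZP_s\supseteq x_1U\cdot N_0k\cdot Ux_s=x_1\cdot UN_0U\cdot kx_s=x_1Nkx_s.
\]
Every element of $P_1ZP_s$ lies in a coset of this form.
\end{proof}

\section{Sylow factorizations of general finite groups\label{Sect_general}}

We first fix the constant $c$. Choose $n_0\ge\max\{n_1+2,9\}$ so large that the
following two statements hold for every $n\ge n_0-2$. The first is that
$(n/2,n]$ contains at least $(\log n)^3$ primes. The second is the conclusion of
Lemma \ref{Lem_order} below.

Let $\mathcal E$ consist of the sporadic simple groups, the Tits group, the groups
$A_n$ with $5\le n<n_0$, and those Weyl groups $W$ of simple groups of Lie type
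for which $W/O_2(W)$ is not a symmetric group of degree at least $n_0$. The Weyl
groups of types $A_{n-1}$, $B_n$ and $D_n$ have $W/O_2(W)\cong S_n$ for $n\ge5$,
so $\mathcal E$ is finite. Let $c$ be the maximum of $c_1+16$ and the orders of
the members of $\mathcal E$.

\subsection{The primes in increasing order}

\begin{proof}[\textbf{Proof of Theorem \ref{Th_one}}]
Let $\Lambda$ be the non-decreasing list which contains $2$ exactly $c$ times,
each prime as in (b) three times, and each other odd prime divisor of $|G|$ once.
By Lemma \ref{Lem_basic}(a), it suffices to show that $\Lambda$ absorbs each
factor $N/M\cong T^{(m)}$ of a chief series of $G$, in $G/M$. Here $T$ is simple.

If $T$ is abelian, use Lemma \ref{Lem_basic}(c). If $T\in\mathcal E$, use Lemma
\ref{Lem_bounded} and Lemma \ref{Lem_basic}(b). If $T$ is of Lie type, use Lemma
\ref{Lem_three}.

By the classification, the only other possibility is $T=A_n$ with $n\ge n_0$.
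Then every prime $p\le n$ occurs in $\Lambda$. Delete the first sixteen entries
of $\Lambda$. Let $\Lambda'$ consist of the remaining entries which are at most
$(n-2)/2$, and let $\Lambda''$ consist of the others. The primes in
$((n-2)/2,n-2]$ have weight at most $2\log4<6$. So Proposition \ref{Prop_sym}
applies to $S_{n-2}$. By Lemmas \ref{Lem_invariant} and \ref{Lem_alt}, the list
$\Lambda$ absorbs $N/M$.
\end{proof}

\subsection{Two Sylow subgroups for each odd prime}

For Theorem \ref{Th_two} we run through the odd primes twice, in the same order.
Between the two occurrences of $p$, every other odd prime then occurs exactly
once, and these entries must cover a Weyl group of unbounded rank. To apply
Proposition \ref{Prop_sym} we need many primes of small total weight next to
each occurrence of $p$. The following order provides them.

Number the odd primes as $\ell_1=3,\ell_2=5,\ldots$. For $i\ne j$, write
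$\ell_i\prec\ell_j$ if $i$ has the digit $0$ in the lowest binary place in which
$i$ and $j$ differ. This is a total order; it is the order of the van der Corput
sequence.

\begin{lemma}\label{Lem_order}
For every sufficiently large $n$, the odd primes can be partitioned into intervals
$I_1\prec\cdots\prec I_d$ of the order $\prec$, with $d\ge2$, such that the
primes $p\le n$ in each $I_a$ have weight at most $3$ and number at least
$(\log n)^3$.
\end{lemma}

\begin{proof}
Let $d$ be the power of $2$ with $\log n\le d<2\log n$. Partition the $\ell_i$
according to the residue of $i$ modulo $d$. Each class is an interval of $\prec$.
It contains at least $(\pi(n)-1)/d-1$ primes $p\le n$, which exceeds
$(\log n)^3$ for large $n$.

The numbers $w_i:=(\log\ell_i)/\ell_i$ decrease with $i$ and are less than $1$.
For $i>d$, the number $w_i$ is at most the average of $w_{i-d+1},\ldots,w_i$.
Hence the primes $p\le n$ in one class have weight at most
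$1+(\log n+O(1))/d$, and this is at most $3$ for large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Th_two}}]
Let $\Delta$ be the list of the odd prime divisors of $|G|$ in the order $\prec$,
and let $\Theta$ consist of $c$ entries $2$. We show that $G$ has a
$\Lambda$-factorization for
\[
\Lambda:=(\Delta,\Theta,\Delta).
\]
As before, it suffices to show that $\Lambda$ absorbs each chief factor
$T^{(m)}$. If $T$ is abelian, or lies in $\mathcal E$, or is of Lie type in
characteristic $2$, this follows from Lemmas \ref{Lem_basic}, \ref{Lem_bounded}
and \ref{Lem_three}.

Suppose that $T=A_n$ with $n\ge n_0$. Every odd prime up to $n$ occurs in
$\Delta$. Take the intervals of Lemma \ref{Lem_order} for $n-2$, and consider the
segment $(\Theta,\Delta)$ with its first sixteen entries deleted. Let $\Lambda''$
be its final segment formed by the primes in $I_d$, and let $\Lambda'$ be the
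rest. Proposition \ref{Prop_sym} applies to $S_{n-2}$. By Lemmas
\ref{Lem_invariant} and \ref{Lem_alt}, the segment $(\Theta,\Delta)$ absorbs
$T^{(m)}$, and hence so does $\Lambda$.

Finally, suppose that $T$ is of Lie type in odd characteristic $p$, with Weyl
group $W$. Let $\Lambda_0$ be the segment strictly between the two occurrences of
$p$ in $\Lambda$. It consists of the primes of $\Delta$ which follow $p$, then
$\Theta$, and then the primes of $\Delta$ which precede $p$. In particular it
contains every prime divisor of $|G|$ other than $p$. By Lemma \ref{Lem_Weyl} and
Lemma \ref{Lem_basic}(b), it is enough to show that $\Lambda_0$ absorbs every
normal subgroup isomorphic to $W^{(m)}$. If $W\in\mathcal E$, this follows from
Lemma \ref{Lem_bounded} applied to a segment of $\Theta$.

Otherwise $W/O_2(W)\cong S_n$ with $n\ge n_0$. The subgroup $O_2(W^{(m)})$ is
characteristic, and $\Lambda_0$ absorbs it by Lemma \ref{Lem_basic}(c). By Lemma
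\ref{Lem_basic}(a) and Lemma \ref{Lem_alt}, it remains to show that $S_n$ has a
$\Lambda_0$-factorization.

Since $S_n$ is a section of $G$, every odd prime up to $n$ occurs in $\Delta$.
Take the intervals of Lemma \ref{Lem_order} for $n$, and let $p\in I_a$.
\begin{itemize}
\item If $a<d$, let $\Lambda''$ be the initial segment of $\Lambda_0$ formed by
the primes in $I_a\cup I_{a+1}$ which follow $p$.
\item If $a=d$, let $\Lambda''$ be the final segment of $\Lambda_0$ formed by the
primes in $I_{d-1}\cup I_d$ which precede $p$.
\end{itemize}
Let $\Lambda'$ be the rest of $\Lambda_0$. In both cases $\Lambda''$ contains all
the primes up to $n$ from one whole interval, so condition (ii) of Proposition
\ref{Prop_sym} holds. The list $\Lambda'$ contains $\Theta$. The odd primes up to
$n$ which it omits, including $p$ if $p\le n$, lie in two intervals, and so have
weight at most $6$. Thus condition (i) holds as well, and $S_n$ has a
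$\Lambda_0$-factorization.
\end{proof}

\end{document}
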